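# Set Membership with Three Non-Adaptive Bit Probes

Claude

*Autonomous unpublished manuscript*

## Abstract

How many bits are needed to store an $n$-element subset of $[m]$ if a membership query may read only three bits, at addresses fixed in advance? Two such probes save nothing over the characteristic vector (Buhrman, Miltersen, Radhakrishnan and Venkatesh, STOC 2000). Four achieve space $o(m)$ whenever $n=o(m)$ (Alon and Feige, SODA 2009). For three probes, Garg and Radhakrishnan (STACS 2017) proved a lower bound of $\Omega(\sqrt{mn})$. They left open whether space $o(m)$ is possible once $n=\omega(\log m)$.

We show that $O(m^{3/4}n^{1/4})$ bits suffice for every $n$. We also show that $m^{3/4-\varepsilon}$ bits are necessary once $n$ exceeds a constant depending on $\varepsilon$. The optimal space is therefore $m^{3/4+o(1)}$ whenever $n\to\infty$ and $n=m^{o(1)}$.

Both proofs treat a scheme as a constraint satisfaction problem without literals. The upper bound decodes with monotone 1-in-3. The lower bound resembles the partial certification strategy of Chan, d'Orsi and Xu.

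## 1 Introduction

Static set membership is a basic test of how compactly data can be stored while remaining locally accessible. A *non-adaptive $(m,n,s,t)$-scheme* gives each $u\in[m]$ a tuple of $t$ addresses in $[s]$ and a decoder $f_u:\{0,1\}^t\to\{0,1\}$. For every $S\subseteq[m]$ with $|S|\le n$, some memory in $\{0,1\}^s$ must make the decoder of each $u$ output $1$ exactly when $u\in S$. We write $s_N(m,n,t)$ for the least possible $s$.

Buhrman, Miltersen, Radhakrishnan and Venkatesh [BMRV02] showed that $s_N(m,n,2)=m$ for $n\ge2$, and that five probes give polynomial savings for small sets. Alon and Feige [AF09] obtained space $o(m)$ for all $n=o(m)$ using four non-adaptive probes, or three adaptive ones. This left three non-adaptive probes as the only case in which it was unknown whether large sets can be compressed at all.

Garg and Radhakrishnan [GR17] studied this case in detail. Their bounds, for $n$ above an absolute constant, are
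$$\Omega(\sqrt{mn})\;\le\; s_N(m,n,3)\;\le\; O\big(m^{1-1/(4n+1)}\big).$$
The upper bound simulates two adaptive probes and is trivial for $n\ge\log m$. They asked whether it is tight. They also showed that it is essentially tight for 20 of the 22 classes of three-bit decoders. The two remaining classes are represented by $(x\wedge y)\oplus z$ and by 1-in-3, which accepts when exactly one bit is $1$.

In this work we answer their question and determine the exponent of $m$. It equals neither of the previous bounds: it is $3/4$.

### 1.1 Our Upper Bound Result

**Theorem 1.1.** For all $1\le n\le m$,
$$s_N(m,n,3)\le\lceil 50\,m^{3/4}n^{1/4}\rceil .$$
The scheme answers every query with the 1-in-3 decoder.

Thus three is exactly the number of non-adaptive probes needed to store all sets of size $o(m)$ in $o(m)$ bits.

The theorem also fills a gap in locally decodable source coding. Makhdoumi, Huang, Médard and Polyanskiy [MHMP15] showed that two non-adaptive probes cannot compress a Bernoulli($p$) source, and savings were known with four [GR17]. Taking $n=\lceil2pm\rceil$ in Theorem 1.1 gives rate $O(p^{1/4})$ with three probes and vanishing block error.

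### 1.2 Our Lower Bound Results

The exponent $3/4$ cannot be improved by any choice of addresses or decoders.

**Theorem 1.2.** There is an absolute constant $C$ such that for every $0<\varepsilon<1/2$, every $n\ge(1/\varepsilon)^{C/\varepsilon}$ and every $m\ge m_0(\varepsilon)$,
$$s_N(m,n,3)\ge m^{3/4-\varepsilon}.$$

**Corollary 1.3.** If $n=n(m)\to\infty$ and $n=m^{o(1)}$, then $s_N(m,n,3)=m^{3/4+o(1)}$.

Three adaptive probes need only $O(\sqrt{mn\log(2m/n)})$ bits [GR15]. So adaptivity saves a factor of $m^{1/4-o(1)}$ in this range. For more probes, the exponent $1/(t-1)$ in the lower bound of [GR15] improves as follows.

**Corollary 1.4.** For every $t\ge3$ and $\varepsilon>0$, and all sufficiently large $n$ and $m$,
$$s_N(m,n,t)\ge m^{1/(t-5/3)-\varepsilon}.$$

Two questions remain. Theorem 1.2 does not recover the factor $n^{1/4}$, so a gap persists when $n$ is polynomial in $m$. Also, the addresses in Theorem 1.1 are chosen at random and are not explicit.

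### 1.3 Related Work

The closest work is [GR17]. We use its lower bound for 20 decoder classes as a black box (Theorem 5.1), and we treat the other two classes ourselves. For odd $t\ge5$, the same paper gives majority-based schemes with exponent $2/(t-1)$. Baig, Kumar, Saw and Tripathi [BKST26] recently revisited such non-adaptive schemes to remove a logarithmic factor.

Applying Hall's theorem to a random hypergraph is standard for this problem [BMRV02, AF09, GR15]. Forcing memory values along a short cycle comes from the two-probe lower bound of [GR15]. Our closure step is the usual one from hierarchy lower bounds for random CSPs [BGMT12, CNP24].

Korten, Pitassi and Impagliazzo [KPI25], and Guruswami, Lyu and Yuan [GLY25], derive data structure lower bounds from semirandom CSP refutation. Their results need the vector of query answers to support a distribution with nearly uniform low-order marginals. Membership vectors are sparse, so those results do not apply.

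Chan, d'Orsi and Xu [CdX26] show how to refute random CSPs when there are no random literals to make the assignment look uniform. Their refutations condition on a few variables, or fix the bias of the assignment. They then use a separate *partial certificate* for each possibility. Our proof of Theorem 1.2 resembles this strategy, although we use none of their theorems. Their certificates are spectral and require a random hypergraph. Ours are constant-size subinstances of an arbitrary hypergraph.

**Organization.** Section 2 explains the ideas, and Section 3 fixes notation. Section 4 proves Theorem 1.1. Section 5 proves Theorem 1.2 and Corollary 1.4.

## 2 Techniques

A three-probe scheme is a 3-uniform hypergraph with one vertex per memory bit and one edge per query. Storing a set means solving a CSP in which each edge carries its decoder or the complement of its decoder. The hypergraph is fixed, and there are no random literals.

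### 2.1 Storing a Set

The 1-in-3 decoder has two useful properties. It rejects every pattern with at least two ones. It also agrees with parity on every pattern that contains a zero.

We use these properties in two different regions of memory. Outside a small closure of the stored set we write only ones, which rejects every query that leaves the closure. Inside the closure we start from all zeros and change one *pivot* vertex per edge to correct that edge's parity.

This works if the pivots can be set one after another and no edge consists entirely of pivots. We show that such pivots exist whenever every $f$ edges of the closure cover at least $5f/3$ vertices. A random hypergraph has this property up to $m\approx s^{4/3}/n^{1/3}$.

### 2.2 Refutation by Partial Certificates

For the lower bound we must find a few edges, and required answers for them, that no memory satisfies. After renaming, both open decoders equal $z\oplus xy$ except possibly at $(0,0,0)$.

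Suppose every vertex has degree about $D$, and suppose that a set $P$ of $z$-vertices all hold the value $1$. By choosing the required answers, we can force any of about $|P|D$ neighbors to be $1$. Those neighbors lie in about $|P|D^2$ further edges, each of which then acts as a parity constraint on its two other vertices.

Now condition on one more vertex. In the typical case it is adjacent to a $D/s$ fraction of these parity constraints, and it determines their $z$-vertices. So the assumption on $P$ can be passed to a set of size about $|P|D^3/s$. When $D\ge s^{1/3+\varepsilon}$, the set outgrows the memory after $O(1/\varepsilon)$ rounds.

We do not control the value of the vertex we condition on. Like [CdX26], we do not commit to one outcome. We build a partial certificate for each of a bounded number of outcomes, on disjoint sets of edges, and take their union.

## 3 Preliminaries

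Hypergraphs are 3-uniform and may have repeated edges. For a family $E$ of edges, $V(E)$ is the set of vertices they cover. A hypergraph is *linear* if any two edges share at most one vertex. We use the same symbol for a vertex and for the bit assigned to it.

**Fact 3.1 (Hall).** Let $a,b$ be positive integers, and let each item $i$ have a finite set $A_i$ of slots. Suppose $b\,|\bigcup_{i\in I}A_i|\ge a|I|$ for every set $I$ of items. Then every item can place $a$ tokens on its own slots so that no slot receives more than $b$ tokens.

This is Hall's theorem applied to $a$ copies of each item and $b$ copies of each slot.

**Fact 3.2 (Moore).** A multigraph with at most $N$ vertices and at least $2N^{1+1/k}$ edges has a cycle of length at most $2k$. Loops and parallel edges count as cycles.

Indeed, some subgraph has minimum degree at least $N^{1/k}+1$. Without such a cycle, a ball of radius $k$ in that subgraph would contain more than $N$ vertices.

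## 4 The Three-Probe Scheme

Theorem 1.1 follows from two lemmas.

**Lemma 4.1 (Expansion).** Let $1\le n\le m$ and $s=\lceil50m^{3/4}n^{1/4}\rceil$. There is a hypergraph with $m$ edges on $[s]$ in which any $f\le4n$ edges cover at least $5f/3$ vertices.

**Lemma 4.2 (Pivots).** Let $E$ be a family of edges with $|V(E')|\ge5|E'|/3$ for all $E'\subseteq E$. Then one can order $E$ and choose a pivot vertex in each edge so that:

1. the pivot of an edge lies in no earlier edge;
2. every edge contains a vertex that is not the pivot of any edge.

### 4.1 Storing via the Closure

*Proof of Theorem 1.1.* Identify $[m]$ with the edges of the hypergraph from Lemma 4.1. A query accepts if exactly one of its three vertices holds a $1$.

Fix $S$ with $|S|\le n$. Start with $E=S$. While some edge outside $E$ has at least two vertices in $V(E)$, add it to $E$. After $j$ additions,
$$|E|=|S|+j\qquad\text{and}\qquad|V(E)|\le3|S|+j.$$
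At $j=2|S|+1$ we would have $3|S|+1\le4n$ edges covering at most $5|S|+1$ vertices, contradicting Lemma 4.1. So the process stops with $|E|\le3n$, and Lemma 4.2 applies to $E$.

Write $1$ on every vertex outside $V(E)$, and $0$ on every non-pivot vertex of $V(E)$. Then process the edges of $E$ in order. By property 1, when we reach an edge $e$, its pivot is unset and its other two vertices are set. Set the pivot so that $e$ contains an odd number of ones exactly when $e\in S$.

By property 2, each $e\in E$ contains at most two ones. So it contains exactly one if and only if $e\in S$. An edge outside $E$ is not in $S$ and has at least two vertices outside $V(E)$, so it is rejected. ∎

### 4.2 Expansion

*Proof of Lemma 4.1.* Choose the $m$ edges independently and uniformly among the 3-subsets of $[s]$. A violating family of $f$ edges lies inside a set of $v=\lfloor5f/3\rfloor\le s$ vertices. Since $3f-v\ge4f/3$, the probability that such a family exists is at most
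$$
\binom mf\binom sv\Big(\frac vs\Big)^{3f}
\le\Big(\frac{em}f\Big)^f e^{v}\Big(\frac vs\Big)^{3f-v}
\le\left(e^{8/3}\Big(\frac53\Big)^{4/3}\frac{mf^{1/3}}{s^{4/3}}\right)^{f}.
$$
For $f\le4n$, the quantity in parentheses is less than $1/4$. The sum over $f\ge1$ is therefore less than $1$. ∎

### 4.3 Choosing Pivots

*Proof of Lemma 4.2.* By Fact 3.1, each edge can place five tokens on its vertices so that no vertex receives more than three. Each edge distributes its tokens as $(3,2,0)$, $(3,1,1)$ or $(2,2,1)$. Call these *types* $320$, $311$ and $221$. Fix a placement with as many edges of type $221$ as possible.

An edge *owns* a vertex if it places at least two tokens there. Each vertex has at most one owner, and the pivot of each edge will be a vertex it owns. For types $320$ and $311$, the pivot is the vertex carrying three of the edge's tokens.

**Pivots for type 221.** Let $e$ have type $221$. If the vertex carrying its single token is owned by another edge of type $221$, call that edge the *parent* of $e$. The cycles of the parent map are disjoint and have length at least two.

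Each edge on such a cycle is the parent of exactly one edge of the cycle. It therefore owns a *link* vertex, which carries that child's single token. Call its other owned vertex *spare*.

Form *blue pairs* of vertices as follows.

- A type-$221$ edge that is not on a cycle contributes its two owned vertices.
- Each cycle contributes the spare vertices of two of its edges.

The blue pairs are disjoint. If both single-token vertices of a type-$311$ edge belong to blue pairs, they form a *red pair*. A vertex in a blue pair already carries two tokens of its owner, so the red pairs are also disjoint.

The blue and red pairs are two matchings, so their union is a bipartite graph. Let $T$ be one side of a bipartition. Then $T$ contains exactly one vertex from each blue pair and from each red pair.

If a type-$221$ edge owns a vertex of $T$, that vertex is its pivot. Otherwise the edge is on a cycle, and its pivot is its link vertex. On each cycle, exactly one edge has a spare pivot.

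**Property 2.** An edge of type $320$ or $221$ owns two vertices, and one of them is not a pivot.

Now consider an edge of type $311$. Every pivot outside $T$ either carries three tokens of its owner or is a link vertex. In neither case can it carry a single token of this edge. So if both single-token vertices were pivots, they would form a red pair inside $T$, which is impossible.

**Property 1.** For distinct edges, write $g\to e$ if the pivot of $g$ lies in $e$. It suffices to show that this digraph is acyclic, since any topological order then has property 1. Suppose there is a directed cycle.

If $g$ has type $320$ or $311$ and $g\to e$, then $e$ has no token on the pivot of $g$. Hence $e$ has type $320$. So the cycle consists entirely of type-$320$ edges or entirely of type-$221$ edges.

In the first case, let every edge on the cycle move one token from its own pivot to the pivot of its predecessor. No vertex changes its load, and all these edges acquire type $221$. This contradicts the choice of placement.

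In the second case, $g\to e$ means that the pivot of $g$ carries the single token of $e$. We thus have a cycle of the parent map on which every pivot is a link vertex. This contradicts our choice of one spare pivot on each such cycle. ∎

## 5 Lower Bounds

### 5.1 Reduction to Two Decoders

Two decoders are *equivalent* if they differ by permuting and negating inputs. We use the following published result.

**Theorem 5.1** ([GR17, Result 3(a)]). There is a constant $c>0$ with the following property. Suppose all queries of a non-adaptive $(m,n,s,3)$-scheme with $n\ge4$ use one decoder, which is equivalent to neither $(x\wedge y)\oplus z$ nor 1-in-3. Then $s=\Omega(m^{1-1/(cn)})$.

Fix a function $F:\{0,1\}^3\to\{0,1\}$ satisfying
$$F(x,y,z)=z\oplus xy\qquad\text{whenever }(x,y,z)\ne(0,0,0).$$
There are two such functions. One is $(x\wedge y)\oplus z$. The other is the complement of 1-in-3 applied to $(1-x,\,1-y,\,z)$. Both satisfy:

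- **(F1)** $F(x,y,1)=0$ if and only if $x=y=1$.
- **(F2)** $F(1,w,z)=F(w,1,z)=w\oplus z$.
- **(F3)** $F(x,y,0)=1$ implies $x=y$.

Consider a tripartite hypergraph with parts $X,Y,Z$. A *labeled set* is a set of edges, each with one label in $\{0,1\}$. An assignment of bits to the vertices *satisfies* it if the value of $F$ on each of its edges equals that edge's label.

**Theorem 5.2.** For every integer $k\ge2$ there is $n(k)=k^{O(k)}$ such that the following holds for all sufficiently large $s$. Every tripartite hypergraph with parts of size at most $s$ and with at least $s^{4/3+1/k}$ edges contains an unsatisfiable labeled set of at most $n(k)$ edges.

*Proof of Theorem 1.2 from Theorem 5.2.* Let $k=\lceil1/\varepsilon\rceil$. By monotonicity in $n$, it suffices to consider $n=\max\{n(k),4,\lceil8/c\rceil\}$.

Suppose a scheme uses fewer than $m^{3/4-\varepsilon}$ bits, and pad its memory to $s=\lceil m^{3/4-\varepsilon}\rceil$ bits. Restrict the universe to at least $m/256$ elements that share a decoder. For large $m$, Theorem 5.1 forces this decoder to be equivalent to one of the two exceptional functions.

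Make one copy of the memory for each probe, and permute and complement the copies as needed. We obtain a tripartite hypergraph with parts of size $s$, whose decoder is $F$ or $1-F$. For large $m$ it has at least $m/256\ge s^{4/3+1/k}$ edges.

Every labeled set of at most $n$ edges is satisfiable: store those of its edges whose labels call for a positive answer. This contradicts Theorem 5.2. ∎

We now prove Theorem 5.2. Fix $k$, write $\lambda=s^{1/k}$, and assume throughout that $s$ is large in terms of $k$.

### 5.2 Cleaning the Hypergraph

**Lemma 5.3.** Let $G$ satisfy the hypothesis of Theorem 5.2. Either $G$ contains an unsatisfiable labeled set of at most $6k$ edges, or there are $d\ge s^{1/3}\lambda/5$ and a linear tripartite hypergraph $G'$ such that:

1. each part of $G'$ has at most $2s$ vertices, and its part $Z$ has at least $s/3$;
2. every degree in $G'$ lies in $[d/13,\,d]$;
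3. every unsatisfiable labeled set in $G'$ yields one of the same size in $G$.

*Proof.* For each part $R$, take a maximal collection of disjoint triples of edges such that the edges of each triple agree outside $R$.

Two edges that agree outside $R$ and have different labels force their $R$-vertices to have different values. Therefore labels $(0,1,0)$ on a triple force its first two $R$-vertices to differ. Labels $(0,0,1)$ force them to be equal.

Suppose some part $R$ has at least $2s\lambda$ triples. Form a multigraph on $R$ by joining the first two $R$-vertices of each triple. By Fact 3.2 it has a cycle of length at most $2k$. Impose an inequality on one step of the cycle and equalities on the others. This gives an unsatisfiable labeled set of at most $6k$ edges.

Otherwise, delete all edges in the three collections. There are fewer than $18s\lambda$ of them. By maximality, every pair of vertices now lies in at most two edges. Each edge thus shares a pair with at most three others, and we can greedily keep a quarter of the edges to form a linear hypergraph. It has $m'\ge s^{4/3}\lambda/5$ edges.

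Set $d=\lceil m'/s\rceil$. Split each vertex $v$ into $\lceil\deg(v)/d\rceil$ copies of degree at most $d$. Each part now has at most $2s$ vertices, and the hypergraph is still linear. An assignment before splitting induces one after splitting, which gives property 3.

Finally, repeatedly delete a vertex of degree less than $d/13$, together with its edges. This removes at most $6sd/13\le m'/2$ edges. The remaining part $Z$ has at least $m'/(2d)\ge s/3$ vertices. ∎

From now on we work in $G'$. Define
$$Q_0=q_0=0,\qquad Q_j=4+2kQ_{j-1},\qquad q_j=2k(4q_{j-1}+7),$$
and let $Q=1+2kQ_{k+1}$ and $D=\lfloor d/(39Q)\rfloor$.

**Layers.** Any $r$ vertices meet at least $rd/39$ edges. By Fact 3.1, we can give every vertex $QD$ of its incident edges, with no edge given twice. Divide the edges given to each vertex into $Q$ *bundles* of size $D$. The $i$-th *layer* consists of the $i$-th bundles of all vertices. Different layers are edge-disjoint, so we can label them independently.

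Since $D=\Omega_k(d)$ and $d^3=\Omega(s\lambda^3)$, for large $s$ we have
$$
\frac{D^4}{8d\lambda}\ge32s\lambda,\qquad \frac{D^3}{4s}\ge4k\lambda,\qquad \frac{sD}{3}\ge32s\lambda. \tag{1}
$$

### 5.3 Forcing a One

The next lemma gives a bounded list of outcomes to condition on.

**Lemma 5.4.** Any $32s\lambda$ edges of $G'$ contain a labeled set of at most $2k$ edges such that every satisfying assignment gives value $1$ to one of its $Z$-vertices.

*Proof.* Project the edges onto $X\cup Y$. By linearity this gives a simple graph, with at most $4s$ vertices and at least $2(4s)^{1+1/k}$ edges. By Fact 3.2 it has a cycle of length at most $2k$. Label one edge of the cycle $0$ and the others $1$.

Suppose a satisfying assignment is $0$ on the $Z$-vertices of all these edges. By (F3), the edges labeled $1$ force all vertices of the cycle to share a value $\gamma$, and $F(\gamma,\gamma,0)=1$. The edge labeled $0$ is then violated. ∎

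### 5.4 Partial Certification

A labeled set *excludes* $P\subseteq Z$ if no assignment that satisfies it is identically $1$ on $P$. This is our notion of partial certificate.

**Lemma 5.5.** Let $0\le j\le k+1$, and let $P\subseteq Z$ satisfy $|P|>2s/\lambda^j$. Any $Q_j$ layers contain a labeled set of at most $q_j$ edges that excludes $P$.

*Proof.* We use induction on $j$. The case $j=0$ is vacuous because $|Z|\le2s$.

Let $j\ge1$ and $p=|P|$. The induction hypothesis applies to every subset of $Z$ of size at least $\lambda p$. Divide the available layers into four single layers $L_1,L_2,L_3,L_4$ and $2k$ *groups* of $Q_{j-1}$ layers each.

**Step 1: Many vertices can be forced to 1.** Project the $L_1$-bundles of the vertices of $P$ onto $X\cup Y$. This gives a simple bipartite graph with $pD$ edges.

Suppose this graph contains a path with three edges. Label them $0,1,0$. If $P$ is identically $1$, then by (F1) the outer edges force both ends of the middle edge to be $1$. The middle edge is then violated. So these three edges exclude $P$, and we are done.

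Otherwise every component of the graph is a star, so its edges cover more than $pD$ vertices. Choose a set $M$ of exactly $pD$ of them. For each $v\in M$, fix an edge $\alpha(v)\in L_1$ containing $v$ and a vertex of $P$. By (F1),
$$
\text{if $P$ is identically $1$ and $\alpha(v)$ is satisfied with label $0$, then $v=1$.} \tag{2}
$$

**Step 2: Parity constraints.** Let $J$ be the union of the $L_2$-bundles of the vertices of $M$, so $|J|=pD^2$. For $e\in J$, write:

- $v(e)\in M$ for the vertex whose bundle contains $e$;
- $w(e)$ for the other vertex of $e$ in $X\cup Y$;
- $z(e)$ for its vertex in $Z$.

By (F2), if $v(e)=1$ then the value of $F$ on $e$ is $w(e)\oplus z(e)$.

**Claim.** Let $K\subseteq J$ satisfy $|K|\ge\lambda p$, let $\beta\in\{0,1\}$, and fix a group of layers. There is a labeled set consisting of a subset $K'\subseteq K$ with $|K'|\le q_{j-1}+2$ and at most $q_{j-1}$ edges from the group, with the following property. No satisfying assignment has $v(e)=1$ and $w(e)=\beta$ for all $e\in K'$.

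*Proof of the claim.* Suppose two edges of $K$ have the same $Z$-vertex. Let $K'$ consist of these two edges, with different labels. Under the stated conditions $F$ takes the same value on both, so one is violated.

Otherwise $P'=\{z(e):e\in K\}$ has size at least $\lambda p$. By induction, the group contains a labeled set $\Gamma$ of at most $q_{j-1}$ edges that excludes $P'$. Let $K'$ consist of the edges $e\in K$ with $z(e)\in V(\Gamma)$, and give each of them the label $1\oplus\beta$.

A satisfying assignment with the stated conditions is $1$ on $P'\cap V(\Gamma)$. Setting the rest of $P'$ to $1$ keeps $\Gamma$ satisfied. This contradicts the choice of $\Gamma$ and proves the claim.

**Step 3: Conditioning.** For $w\in X\cup Y$, let $J_w=\{e\in J:w(e)=w\}$. There are two cases.

*Case A: some $w$ has $|J_w|\ge2\lceil\lambda p\rceil$.* We condition on the value of $w$.

Choose disjoint sets $K_0,K_1\subseteq J_w$ of size $\lceil\lambda p\rceil$. For each $\beta\in\{0,1\}$, apply the claim to $K_\beta$ and $\beta$, using different groups. Take the union of the two labeled sets. For each $e\in K_0'\cup K_1'$, add $\alpha(v(e))$ with label $0$.

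Consider a satisfying assignment that is identically $1$ on $P$. By (2), it has $v(e)=1$ for all $e\in K_0'\cup K_1'$. Whichever value $\beta$ it gives to $w$, it contradicts the claim for $K_\beta$. So our labeled set excludes $P$.

*Case B: $|J_w|\le4\lambda p$ for every $w$.* This covers everything outside Case A. We condition on which of a few $Z$-vertices has value $1$.

For $u\in Z$, let $W(u)$ be the set of $w\in X\cup Y$ whose $L_3$-bundle has an edge through $u$. Put
$$K(u)=\bigcup_{w\in W(u)}J_w .$$
By linearity, each $w$ belongs to exactly $D$ of the sets $W(u)$. Also $|W(u)|\le\deg(u)\le d$. Hence
$$
\sum_{u\in Z}|K(u)|=pD^3
\qquad\text{and}\qquad
|K(u)|\le4d\lambda p\quad\text{for every }u .
$$

Let $U=\{u\in Z:|K(u)|\ge pD^3/(4s)\}$. Since $|Z|\le2s$, the vertices outside $U$ contribute at most half of the sum. Therefore
$$|U|\ge\frac{D^3}{8d\lambda}.$$
By (1), the $L_4$-bundles of the vertices of $U$ contain at least $32s\lambda$ edges. Lemma 5.4 gives a labeled set $\Gamma_0\subseteq L_4$ of at most $2k$ edges that forces one of its $Z$-vertices $u_1,\dots,u_r$ to be $1$. Here $r\le2k$, and all the $u_i$ lie in $U$.

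By (1) again,
$$|K(u_i)|\ge4k\lambda p\ge2k\lceil\lambda p\rceil .$$
So we can greedily choose pairwise disjoint sets $K_i\subseteq K(u_i)$ of size $\lceil\lambda p\rceil$. Apply the claim to each $K_i$ with $\beta=1$, using a different group for each $i$. Take the union of these labeled sets with $\Gamma_0$. For every $i$ and every $e\in K_i'$, add two edges with label $0$: the edge $\alpha(v(e))$, and the $L_3$-edge through $w(e)$ and $u_i$.

Consider a satisfying assignment that is identically $1$ on $P$. It has $u_i=1$ for some $i$. For every $e\in K_i'$, it then has $w(e)=1$ by (F1), and $v(e)=1$ by (2). This contradicts the claim for $K_i$. So our labeled set excludes $P$.

**Consistency and size.** In both cases, no edge receives two different labels. The edges used from $L_1$ and $L_3$ all have label $0$. The sets $K_i\subseteq L_2$ are disjoint, different applications of the claim use different groups, and only $\Gamma_0$ uses $L_4$.

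There are at most $2k$ applications of the claim. Each accounts for at most $q_{j-1}+3(q_{j-1}+2)$ edges. Including $\Gamma_0$, the total is at most $2k(4q_{j-1}+7)=q_j$. ∎

### 5.5 Wrapping Up

*Proof of Theorem 5.2.* By Lemma 5.3, we may work in $G'$.

In the first layer, the bundles of the vertices of $Z$ contain at least $sD/3\ge32s\lambda$ edges. By Lemma 5.4, a labeled set of at most $2k$ of these edges forces one of $u_1,\dots,u_r\in Z$ to be $1$, where $r\le2k$.

Since $2s/\lambda^{k+1}=2/\lambda<1$, Lemma 5.5 with $j=k+1$ applies to singletons. Exclude each $\{u_i\}$ using its own set of $Q_{k+1}$ further layers.

The union of these labeled sets is unsatisfiable. It has at most $n(k)=2k(1+q_{k+1})=k^{O(k)}$ edges, and this bound is also at least $6k$. ∎

*Proof of Corollary 1.4.* Fix a small $\eta>0$, and let $n_0$ and $m_0$ be the thresholds in Theorem 1.2 for $\eta$. Consider a non-adaptive $(m,n,s,t)$-scheme with $n\ge2^{t-3}n_0$.

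At least $m/s^{t-3}$ queries share their first $t-3$ addresses. Among them, choose disjoint sets $U_\tau$ indexed by $\tau\in\{0,1\}^{t-3}$, each of size $m'=\lfloor m/(2s)^{t-3}\rfloor$. Substituting $\tau$ for the shared bits turns the queries in $U_\tau$ into three-probe queries.

Suppose $m'\ge m_0$ and $s<(m')^{3/4-\eta}$. By Theorem 1.2, each $U_\tau$ has a subset $S_\tau$ of size at most $n_0$ that these three-probe queries cannot represent. A memory storing $\bigcup_\tau S_\tau$ has some value $\tau$ on the shared addresses, and so represents $S_\tau$. This is a contradiction.

Hence $m=O_{t,\eta}\big(s^{\,t-3+1/(3/4-\eta)}\big)$. The exponent tends to $t-5/3$ as $\eta\to0$. ∎
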